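\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Hp}{H(\mathrm{perm})}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{{\bf The Orbifold-String Theories of Permutation-Type at One Loop:\\
Uniqueness and a Coprimality Condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Halpern proposed a one-parameter family of provisional one-loop amplitudes for the orbifold-string theories $U(1)^{26\lambda}/\mathbb{Z}_\lambda$, $\lambda$ prime. I remove this ambiguity and treat all the closed-string orbifolds $U(1)^{26K}/H_+$ with $H_+\subset\Hp\times H$. Among integrands linear in the $c=26$ partition functions, a modular-invariant completion exists if and only if the particle content is already modular invariant, and all completions give the same amplitudes. For $H_+=\Hp\times H$, a completion exists if and only if the orders of the two factors are coprime. The amplitudes are then those of an integer number of ordinary orbifold strings.
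\end{abstract}

\tableofcontents

\section{Introduction}

Modular invariance has decided which orbifolds define closed strings since the first papers on the subject \cite{DHVW}. For permutation orbifolds regarded as conformal field theories, it is well understood \cite{KS,BHS,Ban}. Halpern proposed \cite{H1} that the orbifolds
\begin{equation}\label{gen}
\frac{U(1)^{26K}}{H_+},\qquad H_+\subset \Hp\times H,\qquad \Hp\subset S_K
\end{equation}
are also physical {\it string theories} at $\hat c=26K$. Here $H$ is a finite group which acts in the same way on each of the $K$ copies. The following is known about these systems:

\vskip 8pt\noindent I. Each cycle of each sector has its own BRST charge and physical-state conditions \cite{H6}. These conditions can be rewritten at $c=26$ \cite{H3,H7}.

\vskip 8pt\noindent II. For nontrivial $H$ the cycles have a great variety of spectra and target spaces \cite{H7,H8}. On this evidence the theories were expected to be generically new \cite{H5,H6}.

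\vskip 8pt\noindent III. Loops have been studied, to my knowledge, only for $H_+=\mathbb{Z}_\lambda$ with $\lambda$ prime \cite{H5}. It was argued there that a one-loop integrand must be {\it linear} in the partition function $Z$ of the ordinary string. Formal changes of variable in the sewn loop then led to the provisional integrands
\begin{equation}\label{beta}
\cI_\beta=\big(2\lambda-1-(\lambda+1)\beta\big)Z(\tau)+\beta\Big[Z(\lambda\tau)+\sum_{b=0}^{\lambda-1}Z\big(\tfrac{\tau+b}{\lambda}\big)\Big].
\end{equation}
Whether the amplitudes depend on $\beta$ was left open, as were the loops for other groups.

\vskip 8pt In this paper I keep the rules of Ref.~\cite{H5} and solve the one-loop problem for all the orbifolds \eqref{gen}. The physical states define a linear combination $W$ of ordinary twisted partition functions, the {\it particle content}. A {\it completion} is a modular-invariant linear integrand which can be reached from the sewn loop by shifts and rescalings of $\tau$. Precise definitions are given in Sec.~3.

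The first result (Sec.~4) is that a completion exists only when $W$ is itself modular invariant, and that every completion has the same integral as $W$. The equality is exact at finite proper-time cutoff, with or without insertions, and it holds for the finite Lorentzian value of the cosmological constant. In particular
\begin{equation}
\hat\Lambda^{(\lambda)}(\beta)=(2\lambda-1)\Lambda\qquad\text{for all }\beta,
\end{equation}
where $\Lambda$ is the cosmological constant of the ordinary closed string.

The second result (Sec.~5) is that invariance of $W$ is a strong restriction. The orbifold $U(1)^{26K}/(\Hp\times H)$ has a completion if and only if
\begin{equation}\label{coprime}
\gcd\big(|\Hp|,|H|\big)=1 .
\end{equation}
In that case its one-loop amplitudes are an integer multiple of those of the ordinary orbifold $U(1)^{26}/H$. Within these rules, therefore, a product group never gives a new closed-string theory at one loop. I also classify the cyclic groups $H_+$, and find that one of the three examples put forward in Ref.~\cite{H5} has no completion. Sec.~6 shows, for large classes of models, that special identities among partition functions cannot remove the obstruction.

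Several tools are borrowed. For trivial $H$ and an integrable $Z$, independence of $\beta$ would follow from the classical self-adjointness of Hecke operators \cite{Shi}. Self-adjointness has been extended to regularized Petersson products in Ref.~\cite{PP}, and the truncation of modular curves cusp by cusp is used in Refs.~\cite{Zag,AFP,Tsu}. Hecke sums over twisted partition functions appear in Refs.~\cite{Gan,Tui}. The Lorentzian contour is Witten's \cite{Wit}, in the form used in Refs.~\cite{MW,BCEHM}. The sum rule behind Eq.~\eqref{coprime} is of Cardy's type \cite{Car}.

\section{The Cycles on the Sphere}

\subsection{The Data of a Cycle}

I write $g=(s(g),\omega(g))$ for the elements of $H_+$, and consider two kinds of underlying $c=26$ theory.

In the {\it free case}, the theory is $U(1)^{26}$ with continuous zero modes. The group $H\subset O(25)$ acts symmetrically on left- and right-movers and fixes time.

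In the {\it compact case}, the theory consists of $D\geq1$ noncompact bosons fixed by $H$, including time, and a compact unitary CFT with $c=26-D$ and a unique vacuum. The group $H$ acts on this CFT without anomaly, and all states in its twisted sectors have positive dimension.

A sector $\sigma$ is a conjugacy class in $H_+$. Take a representative $g$, with $\omega=\omega(g)$, and a cycle $j$ of $s(g)$ of length $f$. The inverse orbifold-induction map \cite{BHS,H7} of this cycle is
\begin{subequations}\label{red}
\begin{gather}
L(fm+b)=f\hat L_b\big(m+\tfrac bf\big)-\tfrac{13}{12}(f^2-1)\,\delta_{fm+b,0},\\
J(fm+b+fu)=\hat J_b\big(m+u+\tfrac bf\big),\qquad b=0,\dots,f-1,
\end{gather}
\end{subequations}
where $e^{-2\pi iu}$ is an eigenvalue of $\omega$. It takes the extended physical-state conditions, with intercept $\hat a_f=(13f^2-1)/12f$, to the ordinary ones, and
\begin{equation}\label{L0}
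\hat L_0(0)-\hat a_f=\tfrac1f\big(L(0)-1\big).
\end{equation}
So the cycle is an ordinary closed string with twist $h=\omega^f$.

For nontrivial $H$ we must also impose the usual orbifold projection. Let $I$ be a copy in the cycle, $B_I\subset H_+$ its stabilizer, and $C(g)$ the centralizer of $g$. The elements of $C(g)$ which preserve the cycle are generated by $g$ and $C(g)\cap B_I$. The element $g$ acts as a full world-sheet rotation, which is trivial on level-matched states. The others act through their components in $H$. The string is therefore projected onto the invariants of
\begin{equation}\label{proj}
P=\omega\big(C(g)\cap B_I\big).
\end{equation}
Note that $h\in P$, because $g^f\in B_I$.

\subsection{The Twisted Trees of a Cycle}

The twisted propagator of Ref.~\cite{H5} equals the ordinary one for every $f$, by Eq.~\eqref{L0}:
\begin{equation}
\hat D=\frac{\delta_{\hat L_0(0),\hat{\bar L}_0(0)}}{f\big(\hat L_0(0)+\hat{\bar L}_0(0)-2\hat a_f\big)}
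=\frac{\delta_{L(0),\bar L(0)}}{L(0)+\bar L(0)-2}.
\end{equation}
The emission vertex $\hat g$ for a tachyon of $H$-invariant momentum $T$ is used at $z=1$, with the matrices $t_r$ of Ref.~\cite{H5} set to one. It is a mode-normal-ordered exponential of the currents with $u=0$, and it obeys $[\hat J_{b\mu}(m+\frac bf),\hat g]=T_\mu\hat g$. Under the map \eqref{red} this becomes $[J_\mu(M),\hat g]=T_\mu\hat g$ for all $M\in\mathbb{Z}$, and similarly for the right-movers. These relations fix the exponent to be that of the ordinary vertex.

The sidewise trees and the naively sewn loops of any cycle are thus those of an ordinary string with twist $h$. For trivial $H$ the trees are the Virasoro-Shapiro amplitudes, as anticipated in Ref.~\cite{H5} for $\lambda\geq3$.

\section{The Cycles on the Torus}

\subsection{The Ordinary Twisted Partition Functions}

Set $y=\im\tau$, $d\mu=d^2\tau/y^2$ and $\alpha'_c=1$. For commuting $h,k\in H$, let $Z(h,k;\tau)$ be the ordinary $c=26$ torus density with twist $h$ and with $k$ inserted in the trace. It includes the ghosts and the factor $y$, as in Ref.~\cite{H5}. Volumes of fixed subspaces are treated as positive constants. I need three standard properties \cite{DHVW}.

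First, $Z$ depends only on the class $x=[h,k]$ of the pair under simultaneous conjugation and simultaneous inversion. The finite set $\cP$ of these classes carries a right action of $\Gamma=PSL(2,\mathbb{Z})$, with
\begin{subequations}\label{cov}
\begin{gather}
Z(x;\gamma\tau)=Z(x\gamma;\tau),\\
Z(h,k;\tau+1)=Z(h,h^{-1}k;\tau),\qquad Z(h,k;-1/\tau)=Z(k^{-1},h;\tau).
\end{gather}
\end{subequations}
I write $\sT$ for $\tau\to\tau+1$, and $\bar x$ for the average of $x$ over its $\sT$-orbit.

Second, $Z(x;\tau)$ is $y^{1-D_x/2}$ times an absolutely convergent series in $q$ and $\bar q$. Here $D_x\geq1$ is the number of noncompact directions fixed by $h$ and $k$. The mean over $\re\tau$ is the level-matched trace
\begin{equation}\label{zx}
z_x(y)=y^{1-D_x/2}\sum_a d_x(a)\,e^{-4\pi ay}.
\end{equation}

Third, the ground-state tachyon occurs only for $h=1$. As $y\to\infty$,
\begin{equation}\label{tach}
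Z(h,k;iy)=e^{4\pi y}\Big(\delta_{h,1}\,\kappa_k\,y^{1-D_{[1,k]}/2}+O(e^{-\epsilon y})\Big),\qquad \kappa_k,\epsilon>0 .
\end{equation}
In the compact case $\kappa_k$ and $D_{[1,k]}$ do not depend on $k$.

\subsection{The Particle Content}

Insert the projector onto $P$-invariant states into the sewing of Ref.~\cite{H5}, Subsec.~3.2, and use Eq.~\eqref{L0}. A cycle then contributes
\begin{equation}\label{sewn}
-\frac12\int_{F_N}d\mu\;\frac1{|P|}\sum_{k\in P}\sum_{b=0}^{f-1}Z\big(h,k;\tfrac{\tau+b}f\big)
\end{equation}
to the naive cosmological constant. The region $F_N$ is the strip $|\re\tau|\leq\frac12$, $y>0$.

I define the {\it particle content} as the formal combination
\begin{equation}\label{W}
W=\sum_{\sigma,j}\frac{m_{\sigma j}}{|P_{\sigma j}|}\sum_{k\in P_{\sigma j}}[h_{\sigma j},k]\;\equiv\;\sum_{hk=kh}w(h,k)\,[h,k].
\end{equation}
The weight $w$ is taken to be constant on each class, and $W(\tau)$ denotes the corresponding function. Since $h\in P$, $W$ is $\sT$-invariant.

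There are two natural choices for the multiplicities, and I treat both:
\begin{itemize}
\item[(A)] Every cycle is counted, so $m_{\sigma j}=1$. For $\mathbb{Z}_\lambda$ this gives the $2\lambda-1$ strings of the cosmological constant in Ref.~\cite{H5}.
\item[(B)] Cycles exchanged by $C(g)$ are identified, so $1/m_{\sigma j}$ is the size of the $C(g)$-orbit of $j$. For $\mathbb{Z}_\lambda$ this gives the $\lambda$ strings of the ``loops of type $I$'' in Ref.~\cite{H5}.
\end{itemize}

\subsection{Linear Integrands and Completions}

A {\it linear integrand} is a finite formal combination
\begin{equation}
\cI=\sum_ic_i\,[x_i;M_i],\qquad x_i\in\cP,\quad M_i\in PGL^+(2,\mathbb{Q}).
\end{equation}
The symbol $[x;M]$ stands for $Z(x;M\tau)$. The symbols are subject only to the relation $[x;\gamma M]=[x\gamma;M]$ for $\gamma\in\Gamma$, which expresses Eq.~\eqref{cov}. This class allows any covering torus with any twists, and so includes all Hecke sums.

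I call $\cI$ {\it invariant} if it is fixed by $[x;M]\to[x;M\gamma]$ for all $\gamma\in\Gamma$. In other words, its modular invariance follows from Eq.~\eqref{cov} alone. This is the property which lets one replace $Z$ by a density with insertions, as is done in Ref.~\cite{H5}. A weaker requirement is considered in Sec.~6.

Every symbol has a representative with $M\tau=r\tau+t$. The number $r>0$ is unique, and $x$ is unique up to powers of $\sT$. So the {\it content}
\begin{equation}
\langle\cI\rangle=\sum_ic_i\,r_i\,\bar x_i
\end{equation}
is well defined. To see its meaning, let $\cI$ be $\sT$-invariant. Integrating over $\re\tau$ and rescaling $y$ in each term gives, formally,
\begin{equation}\label{naive}
\int_{F_N}d\mu\;\cI=\sum_ic_i\int_0^\infty\frac{dy}{y^2}\,z_{x_i}(r_iy)=\sum_ic_ir_i\int_0^\infty\frac{dy}{y^2}\,z_{x_i}(y).
\end{equation}
The content is what remains unchanged under shifts and rescalings of $\tau$. The formal identities (3.10) and (4.8) of Ref.~\cite{H5} are two equalities of contents. The sum of the integrands \eqref{sewn}, with multiplicities $m_{\sigma j}$, has content $W$.

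Accordingly, a {\it completion} of the orbifold is an invariant linear integrand with $\langle\cI\rangle=W$. The divergent integrals \eqref{naive} only motivate this definition and are not used again.

\section{Uniqueness of the Cosmological Constant}

\subsection{Two Identities}

Let $F$ be the standard fundamental region, and let $F_Y$ be its part with $y\leq Y$.

\vskip 8pt\noindent{\bf Theorem 1.} {\it Let $\cI=\sum_ic_i[x_i;r_i\tau+t_i]$ be an invariant linear integrand.

(a) The content $\langle\cI\rangle$ is $\Gamma$-invariant.

(b) For $Y\geq\max(1,r_i)$,}
\begin{equation}\label{exact}
\sum_ic_i\int_{F_{Y/r_i}}d\mu\;Z(x_i;r_i\tau+t_i)=\int_{F_Y}d\mu\;\langle\cI\rangle(\tau).
\end{equation}
{\it Hence an orbifold has a completion if and only if $W$ is $\Gamma$-invariant, and the left side of Eq.~\eqref{exact} is the same for all its completions.}

\vskip 8pt The cutoff in Eq.~\eqref{exact} is the natural one for the particles. The Schwinger proper time of the string in term $i$ is proportional to $r_iy$, and every proper time is cut off at the same value.

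\vskip 8pt\noindent{\it Proof.} By linearity we may take $\cI$ to be the sum over the orbit of one symbol $[x;M]$. Let $\Gamma_x$ be the stabilizer of $x$. The stabilizer of the symbol and its conjugate,
\begin{equation}
\Gamma_1=\Gamma\cap M^{-1}\Gamma_xM,\qquad \Gamma_2=M\Gamma_1M^{-1}\subset\Gamma_x,
\end{equation}
both have finite index in $\Gamma$. Put
\begin{equation}
\cI=\sum_{\gamma\in\Gamma_1\backslash\Gamma}[x;M\gamma],\qquad V=\sum_{\gamma'\in\Gamma_2\backslash\Gamma}x\gamma'.
\end{equation}
The combination $V$ is $\Gamma$-invariant by construction. I will show that $\langle\cI\rangle=V$.

The map $M$ takes the cusps $\alpha$ of $\Gamma_1$ bijectively to those of $\Gamma_2$. Choose $\gamma_\alpha,\gamma'_\alpha\in\Gamma$ with $\gamma_\alpha\infty=\alpha$ and $\gamma'_\alpha\infty=M\alpha$. Then $\gamma_\alpha'^{-1}M\gamma_\alpha$ fixes $\infty$, so it has the form $\tau\to r_\alpha\tau+t_\alpha$.

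Let $n_\alpha$ and $n'_\alpha$ be the widths of the cusp in $\Gamma_1$ and $\Gamma_2$. The stabilizer of $\alpha$ in $\Gamma_1$ is generated by $\gamma_\alpha\sT^{n_\alpha}\gamma_\alpha^{-1}$. Conjugation by $M$ turns this into $\gamma'_\alpha\sT^{r_\alpha n_\alpha}\gamma_\alpha'^{-1}$. Therefore
\begin{equation}\label{width}
n'_\alpha=r_\alpha n_\alpha .
\end{equation}
As coset representatives we may use $\gamma_\alpha\sT^l$ with $0\leq l<n_\alpha$, and $\gamma'_\alpha\sT^l$ with $0\leq l<n'_\alpha$. With $x_\alpha=x\gamma'_\alpha$, this gives
\begin{equation}
\cI=\sum_\alpha\sum_{l=0}^{n_\alpha-1}\big[x_\alpha;\,r_\alpha(\tau+l)+t_\alpha\big],\qquad V=\sum_\alpha n'_\alpha\,\bar x_\alpha .
\end{equation}
In the second formula I used that $\sT^{n'_\alpha}$ fixes $x_\alpha$. Now $\langle\cI\rangle=\sum_\alpha n_\alpha r_\alpha\bar x_\alpha$, which equals $V$ by Eq.~\eqref{width}. This proves (a).

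For (b), note that $Y/r_\alpha\geq1$. The regions $\gamma_\alpha\sT^lF_{Y/r_\alpha}$ therefore tile the surface $\Gamma_1\backslash\mathbb{H}$ with the cusp neighborhoods $\im(\gamma_\alpha^{-1}\tau)>Y/r_\alpha$ removed. The left side of Eq.~\eqref{exact} is the integral of $Z(x;M\tau)$ over this truncated surface.

The isometry $M$ maps it onto $\Gamma_2\backslash\mathbb{H}$ with the neighborhoods $\im(\gamma_\alpha'^{-1}\tau)>Y$ removed. That surface is tiled by the regions $\gamma'_\alpha\sT^lF_Y$, so the integral equals $\int_{F_Y}d\mu\,V(\tau)$. This proves (b).

Finally, if $W$ is invariant then it is its own completion. $\square$

\subsection{Removing the Cutoff}

Let $\cI$ be a completion. Above $y=1$ the region $F$ is a full strip, and the terms of $\cI$ with a given $r$ form a $\sT$-invariant sum. So the upper limits in Eq.~\eqref{exact} can be moved by integrating the means $z_{x_i}$. Apply that equation at a large cutoff $Y'$ and lower all limits to a common $Y\geq1$. The dependence on $Y'$ cancels, leaving
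\begin{equation}\label{diff}
\int_{F_Y}d\mu\;\cI-\int_{F_Y}d\mu\;W=\sum_ic_ir_i\int_Y^{r_iY}\frac{dy}{y^2}\,z_{x_i}(y).
\end{equation}

The tachyon makes the limit $Y\to\infty$ diverge. The string-theoretic $i\varepsilon$-prescription \cite{Wit,MW,BCEHM} continues the long tube to Lorentzian proper time instead:
\begin{equation}\label{lor}
\hat\Lambda[\cI]=-\frac12\bigg\{\int_{F_Y}d\mu\;\cI+\sum_ic_i\int_Y^{Y+i\infty}\frac{dy}{y^2}\,z_{x_i}(r_iy)\bigg\}.
\end{equation}
By Eq.~\eqref{zx}, $z_x(y)/y^2$ is holomorphic for $\re y>0$. It is $O(|y|^{-3/2})$ uniformly in each vertical strip $0<y_1\leq\re y\leq y_2$. The integrals in Eq.~\eqref{lor} therefore converge absolutely, and Cauchy's theorem gives
\begin{equation}
\int_Y^{Y+i\infty}\frac{dy}{y^2}z_x(ry)=r\int_{rY}^{rY+i\infty}\frac{dy}{y^2}z_x(y)
=r\bigg(\int_Y^{Y+i\infty}-\int_Y^{rY}\bigg)\frac{dy}{y^2}z_x(y).
\end{equation}
The last term cancels the right side of Eq.~\eqref{diff}. Thus
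\begin{equation}\label{unique}
\hat\Lambda[\cI]=\hat\Lambda[W]\qquad\text{for every completion }\cI .
\end{equation}
The common value is finite and independent of $Y$. The same argument applies to the contour which runs to $Y-i\infty$.

\subsection{Example: The Pure Permutation Orbifolds}

For trivial $H$ we have $W=N[1,1]$ with $N=\sum_{\sigma,j}m_{\sigma j}$. A completion always exists, and
\begin{equation}
\hat\Lambda=N\Lambda\qquad\text{for every }\Hp .
\end{equation}
Here $\Lambda$ is the finite complex cosmological constant of the ordinary string, for which an explicit series is known \cite{BCEHM}. With counting (A), $N=\sum_{d|K}\varphi(d)K/d$ for $\mathbb{Z}_K$. For $S_K$, $N$ is the total number of parts in all partitions of $K$.

The bracket in Eq.~\eqref{beta} has content $(\lambda+1)[1,1]$, so each $\cI_\beta$ is a completion with $N=2\lambda-1$. This proves the $\beta$-independence suggested after Eq.~(5.5) of Ref.~\cite{H5}. Hecke sums of any other order can be added in the same way, so the space of completions is infinite-dimensional. All of its members give one amplitude.

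Eq.~\eqref{diff} also shows why this is hard to see on the real contour. With $z=z_{[1,1]}$,
\begin{equation}
\frac{\partial}{\partial\beta}\int_{F_Y}d\mu\;\cI_\beta=\bigg(\lambda\int_Y^{\lambda Y}-\int_{Y/\lambda}^Y\bigg)\frac{dy}{y^2}\,z(y),
\end{equation}
and the right side grows exponentially with $Y$. The apparent dependence on $\beta$ comes entirely from cutting off different strings at different proper times.

\section{Which Orbifolds Have a Completion}

By Theorem 1, it remains to decide whether the finite array $w(h,k)$ is $\Gamma$-invariant. Invariance under $\tau\to-1/\tau$ requires $w(1,k)=w(k,1)$, and hence the sum rule
\begin{equation}\label{cardy}
\sum_kw(1,k)=\sum_hw(h,1).
\end{equation}
The left side counts the strings with trivial twist, each of which has one ground-state tachyon. The right side is $\sum m_{\sigma j}/|P_{\sigma j}|$, which in the compact case measures the asymptotic density of states.

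\subsection{The Product Groups}

\noindent{\bf Theorem 2.} {\it With either counting, $U(1)^{26K}/(\Hp\times H)$ has a completion if and only if $|\Hp|$ and $|H|$ are coprime. In that case}
\begin{equation}
W=NW_1,\qquad W_1=\frac1{|H|}\sum_{hk=kh}[h,k],
\end{equation}
{\it where $W_1$ is the content of the ordinary orbifold by $H$, and $N$ is the number of strings in the pure orbifold by $\Hp$.}

\vskip 8pt\noindent{\it Proof.} A sector is a pair of conjugacy classes, one from each factor. The projection group \eqref{proj} is the centralizer $C_H(\omega)$, and $m_{\sigma j}$ depends only on the permutation. Let $m_f$ be the total multiplicity of cycles of length $f$ in the pure orbifold, so that $N=\sum_fm_f$. Summing over the classes of $H$ gives
\begin{equation}\label{Wf}
W=\sum_fm_fW_f,\qquad W_f=\frac1{|H|}\sum_{\omega k=k\omega}[\omega^f,k].
\end{equation}
Let $\nu_f$ be the number of conjugacy classes of $H$ whose elements satisfy $\omega^f=1$. The two sides of the sum rule \eqref{cardy} are
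\begin{subequations}
\begin{gather}
\sum_kw(1,k)=\sum_f\frac{m_f}{|H|}\sum_{\omega^f=1}|C_H(\omega)|=\sum_fm_f\,\nu_f,\\
\sum_hw(h,1)=\sum_fm_f .
\end{gather}
\end{subequations}
We always have $\nu_f\geq1$. Suppose a prime $p$ divides both orders. Then $\Hp$ contains an element of order $p$, so $m_p>0$. The group $H$ also contains one, so $\nu_p\geq2$. The sum rule fails.

Conversely, suppose the orders are coprime. Every cycle length $f$ divides $|\Hp|$, so $\omega\to\omega^f$ is a bijection of $H$. The elements $\omega$ and $\omega^f$ generate the same subgroup and have the same centralizer. Hence $W_f=W_1$ for all $f$ which occur, and $W_1$ is invariant. $\square$

\vskip 8pt The proof works for any positive multiplicities that depend only on the permutation. Changing the relative normalization of the long and short cycles cannot restore modular invariance.

The smallest failure is $\mathbb{Z}_2\times\mathbb{Z}_2$, where counting (A) gives
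\begin{equation}
W=2W_1+[1,1]+[1,\omega].
\end{equation}
The two sectors with nontrivial permutation both have twist $h=1$. Nothing supplies the modular images $[\omega,1]$ and $[\omega,\omega]$ of their projection term.

In the orbifold CFT these images come from the diagonal terms $Z(1,1;2\tau)+Z(\omega,1;2\tau)$. Adding them to the sewn loop of the two long cycles gives an invariant Hecke sum, with content $2W_1+2[1,1]$. This agrees with Theorem 1(a), but it is the content of a different set of ordinary strings.

\subsection{The Cyclic Groups}

\noindent{\bf Theorem 3.} {\it Let $H_+$ be generated by $g=(s,\omega)$. Let $\omega$ have order $n$, let $s$ have cycles of lengths $K_a$, and put $n_a=n/\gcd(n,K_a)$. With either counting, a completion exists if and only if $\gcd(K_a,n_a)=1$ for all $a$. In that case $W$ is a sum of ordinary orbifolds by the groups $Q_a=\langle\omega^{K_a}\rangle$.}

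\vskip 8pt\noindent{\it Proof.} In sector $g^l$, the copies in cycle $a$ of $s$ form cycles of length $f=K_a/\gcd(l,K_a)$. These have twist $\omega^{lf}$ and projection group $Q_a$, which has order $n_a$. Their total multiplicity depends only on $f$.

Fix $a$ and a residue of $l$ modulo $K_a$. As $l$ runs through this residue class, the twist runs uniformly through a coset in $Q_a$ of the subgroup of $f$-th powers. There are two cases.

If $\gcd(f,n_a)=1$, the coset is all of $Q_a$. The contribution is then a multiple of the ordinary orbifold by $Q_a$, which is invariant.

Otherwise some prime $p$ divides both $f$ and $n_a$. Since $p\,|\,f$, the number $lf=\operatorname{lcm}(l,K_a)$ contains the same power of $p$ as $K_a$. Since $p\,|\,n_a$, the number $n$ contains a higher power. So $\omega^{lf}\neq1$. This contribution adds nothing to any $w(1,k)$, and it adds a positive amount to some $w(h,1)$.

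It follows that
\begin{equation}\label{signc}
w(k,1)-w(1,k)\geq0\qquad\text{for all }k,
\end{equation}
with strict inequality for some $k$ exactly when the second case occurs. Each $f$ divides $K_a$, and $f=K_a$ occurs at $l=1$. This gives the stated condition. $\square$

\vskip 8pt For $K=2$ and $s$ the exchange, a completion exists if and only if $4\nmid n$. This settles the three examples in Eq.~(7.1) of Ref.~\cite{H5}. With counting (A), the first is three ordinary strings and the second is three ordinary $\mathbb{Z}_3$ orbifolds. The third is generated by $\tau_+\times\omega_4$ and has
\begin{equation}
W=[1,1]+[1,\omega_4^2]+2[\omega_4^2,1]+2[\omega_4^2,\omega_4^2].
\end{equation}
It contains two untwisted and four twisted strings of a $\mathbb{Z}_2$ orbifold, and has no completion.

\subsection{General Subgroups}

For general $H_+$ there is a simple sufficient condition.

\vskip 8pt\noindent{\bf Proposition.} {\it With counting (B), a completion exists whenever the length of every cycle in every sector is prime to the order of its projection group.}

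\vskip 8pt\noindent{\it Proof.} With counting (B), the strings correspond to the $H_+$-orbits of pairs $(g,I)$. The stabilizer of such a pair is $C(g)\cap B_I$. Hence
\begin{equation}
W=\frac1{|H_+|}\sum_I\sum_{g\in H_+}\ \sum_{g'\in C(g)\cap B_I}\big[\omega(g)^f,\omega(g')\big],
\end{equation}
where $f$ is the length of the cycle of $g$ through $I$.

Fix $I$, and collect the pairs $(g,g')$ which generate a given abelian group $A$. All of them have $f=[A:A\cap B_I]$. Write $A=A_1\times A_2$, where $A_1$ is the product of the Sylow subgroups for the primes dividing $f$. Then $A_2\subset B_I$. Also $\omega(A\cap B_I)$ lies in the projection group, so by hypothesis $\omega$ is trivial on $A_1\cap B_I$.

In terms of the components of $g$ and $g'$, the summand is therefore $[\omega(g_2)^f,\omega(g'_2)]$. The condition $g'\in B_I$ restricts only the $A_1$ components, and $(g_2,g_2')$ runs independently over all generating pairs of $A_2$. This set of pairs is preserved both by $g_2\to g_2^f$ and by the modular group. So each $A$ gives an invariant contribution. $\square$

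\vskip 8pt The condition is not necessary in general, because failures of opposite sign can cancel. Take $H_+=\langle a\rangle\times\langle b\rangle=\mathbb{Z}_4\times\mathbb{Z}_4$, with $\omega(a)$ of order four and $\omega(b)=1$. Copies permuted like the cosets of $\langle a^2\rangle$ give 11 untwisted and 5 twisted strings of the $\mathbb{Z}_2$ orbifold by $\omega(a^2)$. Copies permuted like the cosets of $\langle a^2,b\rangle$ give 4 and 12. Four orbits of the first kind and three of the second give 56 of each, at $K=38$. For arbitrary subgroups, the complete answer is the finite test of Theorem 1.

\section{The Obstruction at Finite Temperature}

A function can be modular invariant for reasons other than Eq.~\eqref{cov}. For example, if $\omega$ reflects twelve directions, then $Z(1,\omega;\tau)\propto y^{-6}|\eta(2\tau)|^{-24}$ is a rescaled modular-invariant function. One may ask whether such accidents can save a model excluded above.

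A string theory must also be modular invariant at low nonzero temperature. Making Euclidean time a circle multiplies each $Z(x;\tau)$, up to normalization, by the invariant function \cite{Pol}
\begin{equation}
\Theta_R(\tau)=\sum_{m,n\in\mathbb{Z}}e^{-\pi R^2|m\tau+n|^2/y}.
\end{equation}
A linear integrand then defines the function $\cI_R(\tau)=\sum_ic_iZ(x_i;M_i\tau)\Theta_R(M_i\tau)$.

\vskip 8pt\noindent{\bf Theorem 4.} {\it Let $\cI$ be any linear integrand with content $W$. If $\cI_R$ is a modular-invariant function for all large $R$, then so is $W(\tau)$. This is impossible in each of the following cases:

(i) product groups violating Eq.~\eqref{coprime}, in the compact case, for any $H$;

(ii) product groups violating Eq.~\eqref{coprime}, in the free case, for abelian $H$;

(iii) cyclic groups violating the condition of Theorem 3, in either case.}

\vskip 8pt\noindent{\it Proof.} I first show that the thermal factor separates the cosets $\Gamma M$. Suppose that
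\begin{equation}
\sum_MG_M(\tau)\,\Theta_R(M\tau)=0\qquad\text{for all large }R,
\end{equation}
where the sum is over finitely many distinct cosets and the $G_M$ are nonzero real-analytic functions. Represent each $M$ by an integer matrix with coprime entries, and let $M_0$ have the largest determinant $\Delta$.

By the Smith normal form, after a modular transformation of $\tau$ we may take $M_0\tau=\Delta\tau$. Each other coset contains a map $(a\tau+b)/d$ with $ad\leq\Delta$ and $0\leq b<d$. For these maps $1/\Delta\leq a/d<\Delta$. The exponents in $\Theta_R(M\tau)$ are $-\pi R^2$ times
\begin{equation}
\frac{|m(a\tau+b)+nd|^2}{ad\,y}.
\end{equation}
This quantity is $n^2d/(ay)$ for $m=0$, and at least $y/\Delta$ for $m\neq0$. For $y>1$ its smallest nonzero value is $1/(\Delta y)$, which occurs only for $M_0$. Taking $R\to\infty$ gives first $\sum_MG_M=0$ and then $G_{M_0}=0$ for $y>1$. This contradicts analyticity.

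Now call a linear integrand {\it null} if, for each coset $\Gamma M$, its terms in that coset add up to the zero function. The content of a null integrand also vanishes as a function. By the hypothesis and the previous step, $\cI$ differs from each of its modular images by a null integrand. There are finitely many images, and their average is invariant in the sense of Subsec.~3.3. The content of this average equals $W(\tau)$ as a function. By Theorem 1(a), $W(\tau)$ is modular invariant.

Finally compare $W(iy)$ with $W(i/y)$ as $y\to\infty$. Eqs.~\eqref{cov} and \eqref{tach} give
\begin{equation}\label{lead}
\sum_k\big(w(1,k)-w(k,1)\big)\,\kappa_k\,y^{1-D_{[1,k]}/2}=0 .
\end{equation}
In case (i) this is the sum rule \eqref{cardy}, which was seen to fail. In case (ii), Eq.~\eqref{Wf} gives
\begin{equation}
w(1,k)-w(k,1)=\sum_{f:\ k\text{ is not an }f\text{-th power}}m_f\,\frac{\#\{\omega:\omega^f=1\}}{|H|}.
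\end{equation}
This is never negative. It is positive when $k$ is not a $p$-th power, for a prime $p$ dividing both orders. In case (iii) the differences have the opposite sign and are not all zero, by Eq.~\eqref{signc}. In both cases the terms of Eq.~\eqref{lead} cannot cancel. $\square$

\section{One-Loop Diagrams with Insertions}

Consider the emission of $n$ tachyons with $H$-invariant momenta. The ordinary density is
\begin{equation}
\mathcal{L}_n(x;\tau)=Z(x;\tau)\,\mathcal{K}_n(\tau),
\end{equation}
where $\mathcal{K}_n$ is the Koba-Nielsen factor integrated over the positions of the vertices. To make this integral finite, restrict it to configurations whose mutual flat distances exceed $\delta\sqrt y$. The restriction is intrinsic to the torus. So $\mathcal{K}_n$ is locally bounded and modular invariant on shell, and $\mathcal{L}_n$ obeys Eq.~\eqref{cov}.

By Subsec.~2.2, the sewn loop of each cycle is given by Eq.~\eqref{sewn} with $Z\to\mathcal{L}_n$, so the content is again $W$. The proof of Theorem 1 used only covariance and local integrability. Every completion therefore satisfies
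\begin{equation}\label{ins}
\sum_ic_i\int_{F_{Y/r_i}}d\mu\;\mathcal{L}_n(x_i;r_i\tau+t_i)=\sum_{hk=kh}w(h,k)\int_{F_Y}d\mu\;\mathcal{L}_n(h,k;\tau)
\end{equation}
for all $n$, all $\delta>0$ and all $Y\geq\max(1,r_i)$.

For the coprime product groups, the right side is $N$ times the regulated loop of the ordinary orbifold. For $\mathbb{Z}_\lambda$, the loops (6.1) of Ref.~\cite{H5} equal $2\lambda-1$ times the ordinary loop. The three-parameter family (6.11) of that reference equals $\rho\lambda+\eta(\lambda-1)$ times the ordinary loop. Neither depends on $\beta$.

The divergences which appear as $\delta\to0$ and $Y\to\infty$ are those of the ordinary bosonic string. Since Eq.~\eqref{ins} holds before these limits are taken, any treatment of them carries over unchanged.

\section{Conclusions}

The one-loop amplitudes of the closed orbifold-strings of permutation-type are unique whenever they exist. Rescalings and Hecke sums change the integrand, but they neither change the amplitude nor repair a spectrum which is not modular invariant. For product groups and cyclic groups, existence is decided by a coprimality condition. The models which pass have the one-loop amplitudes of collections of ordinary orbifold strings.

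These conclusions rest on the rules of Secs.~2 and 3: one string per cycle per sector, the standard orbifold projection, and an integrand linear in the ordinary densities. They do not affect the modular invariance of the orbifold conformal field theories themselves. They do show that a new theory based on a non-coprime product group would have to give up one of these rules.

Two questions remain open. In the free case with non-abelian $H$, Theorem 2 excludes every completion whose invariance follows from covariance, but I have not excluded an accidental identity among the functions $Z(h,k;\tau)$ of a particular model. Also, nothing has been proved here beyond one loop.

\end{document}
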